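\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Phase diagrams of the chain of $S=1/2$ triangular $XXZ$ clusters with quantum nodal
spins: an infinite series of magnetization plateaus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chain in which $S=1/2$ $XXZ$ triangles alternate with single spins is studied beyond its
Ising--Heisenberg limit, with a weak but fixed transverse exchange between the triangles and the
single spins. The low-field $T=0$ magnetization curve is determined rigorously for
$d=J(1-\Delta)/2K<1/2$, apart from a sequence of threshold values of $d$. The jump from $M=0$ to
$M=1/2$ of the Ising--Heisenberg chain survives for $d<0$. For $d>0$ it splits into the plateaus
$M=1/(2r)$, $r=1,2,\dots$, joined by direct jumps. Their number is finite below
$d_c=\frac34(1-1/\sqrt2)$ and infinite above it.
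\end{abstract}
\maketitle

\section{Introduction}

Ising--Heisenberg chains consist of small quantum clusters that communicate only through classical
spins. They can be solved by a transfer matrix, and they often stand in for frustrated Heisenberg
chains, which cannot. One would therefore like to know what happens to their phase diagrams when
the classical spins are made quantum again. A basic example is the double-tetrahedral chain, in
which triangular $XXZ$ clusters alternate with single (nodal) spins. Its Ising--Heisenberg version
was solved in Ref.~\cite{ant}, and Ohanyan \cite{oha} obtained the $T=0$ phase diagrams for all
signs of the couplings. They contain six phases, with magnetization $M=0$, $1/2$ or $1$.

Less is established for the fully quantum chain. The total spin of each triangle is conserved
\cite{mam}, and high fields are described by localized magnons \cite{kru}. In zero field Rojas and
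Alcaraz \cite{roj} inferred from finite chains an infinite sequence of ferrimagnetic phases with
different densities of spin-$3/2$ triangles. Hida \cite{hid} studied by DMRG an isotropic mixed
diamond chain with the same conserved spins, and found phases with one spin $3/2$ in every $r$
cells. He proposed, by extrapolation and by testing a finite list of competitors, that all $r$
occur and that no other arrangement does. He also suggested that the gaplessness of the adjacent
phase favours such a series. Exchange anisotropy in that model is left open in Ref.~\cite{hid2}.
The related series of plateaus in the orthogonal-dimer chain \cite{sch} rests on singlets that cut
the chain into finite parts, and three spins $1/2$ cannot form a singlet. Expansions around an
Ising--Heisenberg chain have been made at low order \cite{der}, but no finite order can decide
whether a series of phases is infinite.

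Here we give the chain of Ref.~\cite{oha} a small transverse exchange $\varepsilon K$ between
triangles and nodal spins, and determine what replaces the boundary between its antiferromagnetic
phase $AF_1$ and its ferrimagnetic phase $F_1$. We prove that only the phases $M=1/(2r)$ appear,
and we find the exact threshold beyond which all of them are present at one and the same
$\varepsilon$. Thus the picture proposed in Refs.~\cite{roj,hid} holds in this regime, although the
adjacent phase is the massive N\'eel phase. We use contour expansions in imaginary time
\cite{bku,uel}, the decomposition of the energy into pair, triplet and higher interactions due to
Fisher and Szpilka \cite{fis}, and the cut-point method of Ornstein--Zernike theory \cite{oz}.

\section{Solution of the chain with quantum nodal spins}

We consider the Hamiltonian
\begin{align}
\mathcal H=\sum_i\Big\{&J\sum_{a<a'}\big[\Delta(S^x_{ia}S^x_{ia'}+S^y_{ia}S^y_{ia'})
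+S^z_{ia}S^z_{ia'}\big]-H\Big(\sigma^z_i+\sum_aS^z_{ia}\Big)\nonumber\\
&+K\sum_a\sum_{j=i,i+1}\big[S^z_{ia}\sigma^z_j
+\varepsilon(S^x_{ia}\sigma^x_j+S^y_{ia}\sigma^y_j)\big]\Big\},\label{ham}
\end{align}
where $a,a'=1,2,3$ and all spins are Pauli matrices. At $\varepsilon=0$ this gives the energies of
Ref.~\cite{oha}. We assume
\begin{equation}
K>0,\qquad 0<H_0\equiv J(2+\Delta)-2K<2K,\qquad d\equiv\frac{J(1-\Delta)}{2K}<\frac12 .
\label{cond}
\end{equation}
The line $H=H_0$ is the $AF_1$--$F_1$ boundary. The field varies in a fixed closed subinterval of
$(0,2K)$ with $H_0$ in its interior. We put $h=H/2K$, $h_0=H_0/2K$, $t=|\varepsilon|/2$, and measure
energy in units of $4K$. The positive constants $C,\gamma$ depend only on $d$ and on the field
interval, and may change from line to line.

With $\mathbf L_i=\frac12\sum_a\mathbf S_{ia}$, the exchange inside a triangle is
$2J[\Delta\mathbf L_i^2+(1-\Delta)(L^z_i)^2]$ plus a constant. Each triangle is therefore
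permanently a doublet ($l=1/2$, with a twofold chirality that does not enter the energy) or a
quartet ($l=3/2$). Let $X$ be the set of quartets. Number the sites $0,\dots,2N$, with triangles at
even sites, and let bond $b$ join sites $b$ and $b+1$. The two end sites are taken to be doublets
frozen in the up state, which does not affect the energy per cell. Let $\Omega$ be the state with
all nodal spins down and $L^z=l$ on all triangles. After rotating the nodal spins by $\pi$ about
$z$ if necessary, the Hamiltonian in the sector $X$ is
\begin{equation}
(h_0-h)|X|+\sum_b(u_b-hq_b)-t\sum_b(s_b^+s_{b+1}^-+s_b^-s_{b+1}^+),\label{sec}
\end{equation}
where $s_b$ is the spin operator of site $b$, and the classical energy of $AF_1$ has been dropped.
If $m$ and $m'$ are the spin projections of the triangle and the node of a bond, then $u$ and $q$
are the changes of $mm'+dm^2/2$ and $(m+m')/2$ relative to $\Omega$.

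A bond of a doublet is called excited if its spins are parallel. It then has $u=1/2$, $q=\pm1/2$,
and otherwise $u=q=0$. A bond of a quartet is called excited unless $(m,m')=(\frac32,-\frac12)$:
\begin{equation}
\begin{array}{c|cccccc}
(m,m')&(\frac32,\frac12)&(\pm\frac12,\mp\frac12)&(\frac12,\frac12)&(-\frac12,-\frac12)&
(-\frac32,\frac12)&(-\frac32,-\frac12)\\ \hline
u&\frac32&\frac12-d&1-d&1-d&0&\frac32\\
q&\frac12&-\frac12&0&-1&-1&-\frac32
\end{array}\label{tab}
\end{equation}
Every excited bond has $u-hq\ge\gamma$.

\subsection{Contours}

We describe the spins by bond variables. On a bond of a doublet we record only whether it is
excited, and on a bond of a quartet we record $(m,m')$. These data determine the spins, starting
from the frozen end. The transverse term on bond $b$, which we call a flip, changes only the
variables of $b-1,b,b+1$. These three variables determine whether it is allowed, what it does, and
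its amplitude $t$, $\sqrt3\,t$ or $2t$. Hence a history of bond variables that obeys the local rules
and represents a spin configuration at one instant does so at all instants, with constant
$\sum_bq_b$.

Expand the partition function at inverse temperature $\beta$ in powers of $t$. Draw an excited bond
as a vertical segment in imaginary time, and a flip on $b$ as a horizontal segment from the line of
$b-1$ to that of $b+1$. The connected components, with their labels, are the contours. A contour
$A$ has $n(A)$ flips and vertical length $|A|$. It is long if it is present at all times, and short
otherwise.

A short contour alone is a history that starts and ends in $\Omega$. It therefore has
$\sum_bq_b=0$. It also has an even number of flips on every bond, since each flip carries one unit
of spin across its bond. It can be removed from a history, or added to one that it does not meet,
without changing $\sum_bq_b$. Its weight is the product of its amplitudes and
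$\exp(-\int\sum_bu_b\,d\tau)$. This is independent of $h$ and at most
\begin{equation}
(2t)^{n(A)}e^{-\gamma|A|}.\label{pei}
\end{equation}
The long contours of a history obey the same bound jointly, with the field term included.

Call any connected union of flips and of vertical segments between them a figure. A figure is
determined by its flips and by the labels of the at most six segments leaving each flip. If some
flips are held fixed, the others are reached along a spanning forest of segments. There are at most
$C^n$ labelled forests, and $e^{-\gamma\tau}$ is integrable along each edge. So the sum of
$e^{-\gamma|A|}$ over figures with $n$ flips, some of them fixed, is at most $C^n$. Here and below,
sums include integration over the free times.

Let $\varphi(A_1,\dots,A_k)$ be the sum of $(-1)^{\#\text{edges}}$ over the connected spanning
subgraphs of the intersection graph of $A_1,\dots,A_k$. A family with a connected intersection
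graph is called a cluster (from now on the word has only this meaning). We use Theorems 1 and 3 of
Ref.~\cite{uel} in the following form. Suppose that a measure $\nu$ and a function $a\ge0$ satisfy
$\int e^{a}d|\nu|<\infty$ and $\int_{A'\cap A\neq\emptyset}e^{a(A')}d|\nu|(A')\le a(A)$ for all $A$.
Then the logarithm of the partition function of disjoint objects is
$\sum_k\frac1{k!}\int\varphi\,d\nu^k$, and for $j=1,2$ fixed roots
\[
\sum_{k\ge0}\frac1{k!}\int|\varphi(A_1,\dots,A_j,A'_1,\dots,A'_k)|\,d|\nu|^k
\le2e^{2a(A_1)+\dots+2a(A_j)}.
\]
Up to null sets, two figures meet only if a flip of one lies on a segment of the other. By the
forest bound, the hypothesis thus holds for the weights $t_0^ne^{-\gamma|A|}$ and
$a(A)=n(A)+\gamma|A|/4$ when $t_0$ is small, and $A$ may be any figure or union of figures. We
apply this with half the decay rate in (\ref{pei}). Consider a sum over clusters with one or two
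roots that obey (\ref{pei}), each figure of a root having a fixed flip. Its terms with $n$ flips
and total length at least $\ell$ then contribute, in absolute value, at most
\begin{equation}
(C|t|)^ne^{-\gamma\ell}.\label{clu}
\end{equation}
This also holds for complex $t$.

For $t>0$ all weights are positive. The full partition function therefore lies between that of the
short contours and the same quantity times $1+z$, where $z$ is the total weight of nonempty
families of long contours. These have length at least $\beta$, so $z\to0$ as $\beta\to\infty$. It
follows that the lowest energy of (\ref{sec}) is $(h_0-h)|X|$ minus the sum over clusters of short
contours on the infinite time axis, taken modulo time translations.

\subsection{Interactions between quartets}

Let $U(X)$ be minus this cluster sum on the infinite chain, with the sum for $X=\emptyset$
subtracted. A cluster depends on the type of a triangle only if it meets one of its two bonds. For
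a set $X$ with outer elements $i<i'$ and successive spacings $r_1,\dots,r_p$, measured in cells,
put
\begin{equation}
W(r_1,\dots,r_p)=U(X)-U(X\setminus i)-U(X\setminus i')+U(X\setminus\{i,i'\}).\label{W}
\end{equation}
These differences telescope. Up to a term independent of $X$ and $h$, and a boundary error that is
$O(1)$ uniformly in $X$ and $N$, the lowest energy in the sector $X$ is
\begin{equation}
\mathcal E(X)=-\mu|X|+\sum_{j\le k}W(r_j,\dots,r_k),\qquad \mu=h-h_0-U(\{0\}).\label{gas}
\end{equation}

Put the outer quartets in (\ref{W}) at sites $0$ and $2R$, where $R=\sum_jr_j$. Only clusters
meeting bonds of both contribute. They have flips on a bond $\le1$ and on a bond $\ge2R-2$. By
connectedness, successive bonds carrying flips are at most two apart. So there are at least $R$
such bonds, each with at least two flips, and (\ref{clu}) gives
\begin{equation}
|W(r_1,\dots,r_p)|\le\delta^{\,r_1+\dots+r_p},\qquad\delta=Ct^2.\label{rough}
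\end{equation}
Each $W$ is an even analytic function of $t$. We denote its coefficient of $t^{2R}$ by
$w_{r_1\dots r_p}$.

\subsection{Leading coefficients}

At order $t^{2R}$ there are exactly two flips on each bond of one of the sets
\[
\{0,2,\dots,2R-2\},\quad\{1,3,\dots,2R-1\},\quad
\{1,3,\dots,2k-1,2k,2k+2,\dots,2R-2\},
\]
with $1\le k<R$. No two bonds of a set share a node. The two flips on a bond therefore lower its
triangle and raise its node during a time interval $I$, which we call a pulse.

A single pulse of duration $\tau$ has weight $t^2e^{-\tau}$. This is multiplied by
$3e^{(2d-1)\tau}$ if its triangle is a quartet, and by $e^{-\tau}$ if the other neighbour of its
node is a quartet. In particular,
\begin{equation}
U(\{0\})=-\frac{3d}{1-d}\,t^2+O(t^4).\label{U0}
\end{equation}
Only successive pulses interact. If they are two bonds apart, they acquire the factor
$e^{|I\cap I'|}$. If they share a doublet, they cannot overlap. If they share a quartet and overlap,
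they acquire the factor $\frac43e^{E|I\cap I'|}$, where
\[
E=2-2d=c+\tfrac12,\qquad c=\tfrac32-2d>\tfrac12 .
\]
The logarithm of the partition function keeps the connected term, in which every interaction factor
is replaced by that factor minus one.

For durations $\tau,\tau'$, the relative positions in which two pulses overlap have measure
$\tau+\tau'$. The integral of $e^{a|I\cap I'|}-1$ over the relative position is
\begin{equation}
B_a(\tau,\tau')=a\int_0^\tau\!\!\int_0^{\tau'}e^{a\min(s,s')}\,ds'ds.\label{B}
\end{equation}
To see this, write $e^{a|I\cap I'|}-1$ as the integral of $ae^{a\min(s,s')}$ over the points of
$I\cap I'$, with $s,s'$ the distances to the upper ends of $I,I'$. On the half-line $\tau>0$ define
the kernels and functions
\begin{gather*}
P=e^{-(\tau+\tau')/2}B_1=\kappa(\tau-\tau')-\kappa(\tau+\tau'),\qquad
\kappa(s)=(2+|s|)e^{-|s|/2},\\
Q=(\tau+\tau')e^{-(\tau+\tau')/2},\qquad f=3e^{-c\tau}-e^{-\tau/2},\qquad
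g=e^{-\tau/2}-e^{-3\tau/2},\qquad g_r=P^{r-1}g,
\end{gather*}
and write $\langle F,F'\rangle=\int_0^\infty FF'd\tau$. The subtraction in (\ref{W}) produces $f$
at an end pulse that contains the outer triangle, and $-g$ at one that is next to it. Hence
\begin{equation}
w_r=2\langle f,g_r\rangle+\xi_r,\qquad\xi_r=\sum_{k=1}^{r-1}\langle g_k,Qg_{r-k}\rangle.\label{wr0}
\end{equation}

Put $x=\omega^2+\frac14$ and $D=\omega^2+c^2$. The sine transform
$\hat F(\omega)=\int_0^\infty F\sin\omega\tau\,d\tau$ turns $P$ into multiplication by $x^{-2}$, and
$\hat g=2\omega/[x(x+2)]$. Therefore
\begin{equation}
\langle F,g_r\rangle=\int_0^\infty\frac{\hat F}{\omega}\,d\nu_r,\qquad
d\nu_r=\frac4\pi\,\frac{\omega^2x^{1-2r}}{x+2}\,d\omega.\label{nu}
\end{equation}
Let $\rho_j=\frac2\pi\int_0^\infty\omega^2x^{-j}(x+2)^{-1}d\omega$. Then
$\langle e^{-\tau/2},g_k\rangle=2\rho_{2k}$ and $\langle\tau e^{-\tau/2},g_k\rangle=2\rho_{2k+1}$,
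so that $\xi_r=4\sum_{j=2}^{2r-1}\rho_j\rho_{2r+1-j}$. Summing under the integral gives
$\sum_{j\ge1}\rho_jy^{j-1}=1/(\frac32+\sqrt{1/4-y})$. Thus $\xi_r$ is the coefficient of
$y^{2r-1}$ in
\[
\left(\frac{1/2-\sqrt{1/4-y}}{3/2+\sqrt{1/4-y}}\right)^2 .
\]
This function is bounded, and its imaginary part on the upper edge $y=x$ of the cut is
$4\omega(1-x)/(x+2)^2$. Cauchy's formula yields
\begin{equation}
\xi_r=\int_0^\infty\frac{2(1-x)}{x(x+2)}\,d\nu_r .\label{xi}
\end{equation}
Since $\hat f/\omega=3/D-1/x$, we arrive at
\begin{equation}
w_r=\frac8\pi\int_0^\infty\frac{\omega^2(2x+1)}{D(x+2)^2x^{2r}}
\left[\frac{x(x+5)}{2x+1}+\frac14-c^2\right]d\omega.\label{wr}
\end{equation}

The bracket increases with $x$, from $\frac98-c^2$ at $\omega=0$ to infinity. It is nonnegative
everywhere exactly when
\begin{equation}
d\ge d_c=\frac34\Big(1-\frac1{\sqrt2}\Big).\label{dc}
\end{equation}
In that case all $w_r$ are positive. For $d>d_c$ the range $\omega\le r^{-1/2}$ gives
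\begin{equation}
w_r\ge\gamma\,16^rr^{-3/2}.\label{low1}
\end{equation}
For $d<d_c$ the bracket changes sign once, at some $x_0>\frac14$, and $x_0^{2r}w_r$ decreases
strictly to $-\infty$ as $r$ grows. By (\ref{wr0}), each $w_r$ increases strictly with $d$, and
\begin{equation}
w_1=\frac{d(5-2d)}{(1-d)(3-2d)}.\label{w1}
\end{equation}
By induction, $w_r$ has a unique zero $d_r$, and
\begin{equation}
0=d_1<d_2<d_3<\cdots,\qquad d_r\to d_c.\label{dr}
\end{equation}

We also need the sign of $w_{rr}$ for $0\le d<\frac12$. Put
\[
f_r=P^{r-1}f+\sum_{k=1}^{r-1}P^{r-1-k}Qg_k,\qquad F=e^{-c\tau}g_r\ge0,\qquad
\alpha_j=\int_0^\infty\tau^jF\,d\tau .
\]
The same rules give
\begin{equation}
w_{rr}=6\langle F,B_1e^{-3\tau/2}f_r\rangle-6\alpha_0\alpha_1-12\langle F,B_EF\rangle.\label{wrr}
\end{equation}
The last two terms come from the set in which two pulses share the middle quartet, and the first
from all other sets. By (\ref{B}), $0\le B_1(\tau,\tau')e^{-3\tau'/2}\le\tau g(\tau')$. Also
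$f\le2e^{-c\tau}$ and $P,Q\ge0$. So the first term is at most $6\alpha_1(2\alpha_0+\xi_r)$.

Again by (\ref{B}), $e^{\tau/2}g_r$ is increasing, so $F(\tau+s)\ge e^{-Es}F(\tau)$. Inserting
$e^{E\min(s',s'')}=1+E\int_0^{\min(s',s'')}e^{Es}ds$ in (\ref{B}), we obtain
\[
\langle F,B_EF\rangle=E\alpha_1^2+E^2\int_0^\infty e^{Es}
\Big(\int_0^\infty\tau F(\tau+s)\,d\tau\Big)^2ds\ge2E\alpha_1^2 .
\]
Hence $w_{rr}\le-6\alpha_1(4E\alpha_1-\alpha_0-\xi_r)$. By (\ref{nu}) and (\ref{xi}),
$\alpha_1=\int2cD^{-2}d\nu_r$ and
\[
4E\alpha_1-\alpha_0-\xi_r=\int_0^\infty
\left[\frac{8c^2+4c}{D^2}-\frac1D+\frac{2(x-1)}{x(x+2)}\right]d\nu_r .
\]
For $\frac12<c\le\frac32$ we have $x\le D\le\min(4c^2x,x+2)$. The first two terms of the bracket
thus sum to at least $(\frac83-x)/(xD)$. The whole bracket is at least $(x+\frac23)/[x(x+2)]$ for
$x\le\frac83$, and at least $(x^2-\frac43x+\frac{16}3)/[x^2(x+2)]>0$ for $x\ge\frac83$. Restricting
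both integrals to $\omega\le r^{-1/2}$ gives
\begin{equation}
w_{rr}\le-\gamma\,16^{2r}r^{-3}\qquad(0\le d<\tfrac12,\ r\ge1).\label{low2}
\end{equation}

\subsection{Estimates uniform in the distance}

At fixed $t$, the bound (\ref{rough}) does not prevent higher orders from reversing these signs at
large $r$. We now show that there are $t_1>0$ and an even function $\lambda(t)=16+O(t^2)$, analytic
and without zeros for $|t|\le t_1$ and real for real $t$, such that for $p=1,2$
\begin{equation}
W(r_1,\dots,r_p)=\Big(\frac{\lambda t^2}{16}\Big)^{r_1+\dots+r_p}
\Big[w_{r_1\dots r_p}+O(t^2)\prod_j16^{r_j}r_j^{-3/2}\Big],\label{unif}
\end{equation}
uniformly in the spacings. It suffices to prove
\begin{equation}
|W(r_1,\dots,r_p)|\le C\prod_j|\lambda t^2|^{r_j}r_j^{-3/2}\quad\text{for complex }t
\text{ with }|t|=t_1.\label{circ}
\end{equation}
Indeed, $W/\prod_j[(\lambda t^2)^{r_j}r_j^{-3/2}]$ is even and analytic in the disc by
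(\ref{rough}). The maximum principle bounds it there by $C$, and the Schwarz lemma gives
(\ref{unif}).

\emph{Cuts.} Call the $p+1$ triangles of $X$ marked, in all four terms of (\ref{W}). A bond $b$
between the outer marked triangles is a cut of a cluster if it carries exactly two flips, the bonds
$b\pm1$ carry none, and none of $b-1,b,b+1$ belongs to a marked triangle. A cut is never excited.
Its two flips belong to one contour, and every other contour lies on one side of it. That contour
separates the intersection graph, so $\varphi$ factorizes. The cuts thus divide the cluster into
pieces, coupled only through the time difference $\tau$ between the two flips of each cut.

A piece without marked triangles is called a bulk piece. In it all contours are simple curves of
weight $t^ne^{-|A|/2}$. The four flips on its two cuts are joined by two arcs. Either both arcs
cross the piece, are disjoint, and count as one vertex in $\varphi$, or each returns to its own cut
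and they count as two vertices.

In any other piece, called marked, the two flips of a bounding cut are joined within the piece. To
see this, take a connected component of the part of a contour in the piece. On its own it generates
an allowed history starting from $\Omega$, at the end of which no bond of the piece is excited. The
piece contains a quartet or extends to infinity, so its spins are then as in $\Omega$. Hence the
component has an even number of flips on each bounding cut.

Consequently any sequence of pieces with matching time differences glues to a cluster with exactly
these cuts. The cluster sum becomes a sum of products of integral kernels in $\tau$. We assign the
weight of the flips on a cut to the piece on its left.

\emph{Counting flips.} Let $b_0<\dots<b_k=b_0+R$ be successive bonds with flips, none of
$b_1,\dots,b_{k-1}$ being a cut. Let $n_i$ be the number of flips on $b_i$, and $n=n_1+\dots+n_k$.
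The numbers $n_i-(b_i-b_{i-1})$ are nonnegative and sum to $n-R$. Away from the marked triangles,
the failure of $b_i$ to be a cut makes the $i$th or the $(i+1)$th of them positive. As $k\ge R/2$,
\begin{equation}
n-R\ge(R-2)/4\label{exc}
\end{equation}
for a bulk piece of width $R$. Likewise $n\ge\frac54R-C$ for a marked piece with $R$ bonds between
the outer marked triangles.

\emph{Marked pieces.} An open figure in a marked piece becomes a contour when each of its one or
two pairs of cut flips is closed by a vertical segment. These segments have $|q|=\frac12$, so the
figure has $\sum q\ge-1$ at all times. At a time when it is present, let $n'$ of its bonds be in
the state $(-\frac32,\frac12)$ and $n''$ in other excited states. By (\ref{tab}),
$n'\le1+n''/2$. Also $n''\ge1$, because both bonds of a quartet with $m=-\frac32$ are excited. Each
of the $n''$ bonds has $u\ge\min(\frac12,\frac12-d)$, so the figure obeys (\ref{pei}).

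The length of the piece is at least each of its time differences $\tau,\tau'$, and at least the time
offset between its two cuts, which is integrated over. By (\ref{clu}) and the flip count, its
kernel is at most
\begin{equation}
C(t_1)\,|t|^Re^{-\gamma(\tau+\tau')}\label{mark}
\end{equation}
on a sufficiently small circle $|t|=t_1$. Variables of absent cuts are omitted here.

\emph{Bulk pieces.} Let $t^R\mathcal K_R(\tau,\tau')$ be the kernel of the bulk pieces of width
$R$. Define a strand as one arc crossing such a piece, together with a cluster of closed contours
rooted at it. Take two independent strands starting at time $0$, and require that the combined flip
counts give no intermediate cut. Let $t^Rk_R(s)$ be the total weight density of the difference $s$
of their final times. The function $k_R$ is even in $s$. An arc advances two bonds at a time, so
$k_R=0$ for odd $R$, and $k_R$ is even in $t$. The count (\ref{exc}) applies to these pairs as well.
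Write
\begin{equation}
\mathcal K_R=T_R+v_R,\qquad T_R(\tau,\tau')=k_R(\tau-\tau')-k_R(\tau+\tau').\label{split}
\end{equation}
We claim that
\begin{equation}
\sum_R|k_R(s)-\delta_{R,2}\kappa(s)|\le C|t|e^{-\gamma|s|},\qquad
\sum_R|v_R(\tau,\tau')|\le C|t|e^{-\gamma(\tau+\tau')}.\label{kv}
\end{equation}

The terms of order $t^0$ have $R=2$ and no inner flips. For $k_2$ they give the convolution of
$e^{-|s|/2}$ with itself, which is $\kappa$. For $\mathcal K_2$ the two intervals $I,I'$ at the cuts
must overlap. The crossing arcs then give $e^{-(\tau+\tau')/2+|I\cap I'|}$ and the returning arcs
give $-e^{-(\tau+\tau')/2}$. Their sum integrates to $P$, so $v_R$ vanishes at order $t^0$.

Next, start the two strands a time $\tau$ apart. If their time projections are disjoint, they form
a bulk piece of the same weight, since $\varphi$ factorizes at the root. Every piece with crossing
arcs and a disconnected time projection arises once in this way. These terms cancel in
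$\mathcal K_R(\tau,\tau')-k_R(\tau-\tau')$. All remaining terms, and all terms of
$k_R(\tau+\tau')$, have length at least $(\tau+\tau')/2$. The terms of $k_R(s)$ have length at least
$|s|$. In each case the length also dominates the integrated time offset. Finally, the terms with
$n-R=e\ge1$ have $R\le4e+2$ by (\ref{exc}). After division by $t^R$, the bound (\ref{clu}) gives
them the factor $C^{5e+2}|t|^e$. Summing over $R$ and $e$ proves (\ref{kv}).

\emph{Summation.} In the sine transform $T_R$ is multiplication by
$\int k_R(s)\cos\omega s\,ds$. Let $G_R$ be the sum of all products of $T$'s of total width $R$,
with $G_0=1$. It vanishes for odd $R$. The multiplier of $G_{2k}$ is the coefficient of $\zeta^k$ in
the reciprocal of
\[
1-\sum_R\zeta^{R/2}\int k_R(s)\cos\omega s\,ds=1-\frac\zeta{x^2}+O(t).
\]
By (\ref{kv}) the error and its first two $\omega$-derivatives are $O(t)$, uniformly for
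$|\zeta|\le1$ and real $\omega$.

For $|\omega|\le\frac14$, Rouch\'e's theorem gives a single zero $\zeta(\omega)$ in
$|\zeta|\le\frac15$. It is analytic in $t$, even in $t$ and in $\omega$, and equal to $x^2+O(t)$
together with two $\omega$-derivatives. Define $\lambda=1/\zeta(0)$. Since
$x^2\ge\frac1{16}+\frac12\omega^2$, we have $|\lambda\zeta(\omega)|\ge1+4\omega^2$ for small $t$.
For $|\omega|\ge\frac14$ the function is bounded away from zero in $|\zeta|\le\frac1{12}$. By the
residue theorem, the multiplier of $G_{2k}$ is therefore at most
$C|\lambda|^k[e^{-2k\omega^2}+(4/5)^k]$ for all $\omega$.

If $|F|\le e^{-\gamma\tau}$, then $|\hat F|\le C\omega$ and $\|\hat F\|_2\le C$. For two such
functions it follows that
\begin{equation}
|\langle F,G_RF'\rangle|\le C|\lambda|^{R/2}(1+R)^{-3/2}.\label{G}
\end{equation}
The norm $\|a\|=\sup_R(1+R)^{3/2}|\lambda|^{-R/2}|a_R|$ on sequences satisfies
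$\|a*a'\|\le C\|a\|\,\|a'\|$. Using (\ref{split}), regroup the products of $\mathcal K$'s as
$G+GvG+GvGvG+\cdots$. By (\ref{kv}) and (\ref{G}), each further factor $vG$ multiplies the bound on
this norm by $C|t|$. For small $t$ the series converges. So (\ref{G}) also holds with $G_R$
replaced by the sum of all products of $\mathcal K$'s of total width $R$.

Between two successive marked triangles, $r$ cells apart, there is either no cut or a string of
bulk pieces (possibly empty) bounded by marked pieces. The bound (\ref{mark}) factorizes over these
intervals. Summing over the positions of the first and the last cut, each interval contributes at
most
\[
C(t_1)|t|^{2r}\Big[1+\sum_{R<2r}(2r-R)|\lambda|^{R/2}(1+R)^{-3/2}\Big]
\le C(t_1)|\lambda t^2|^rr^{-3/2}.
\]
This proves (\ref{circ}), and hence (\ref{unif}).

\section{$T=0$ phase diagrams}

Let $F^{(r)}$ be the lowest state of the sector in which every $r$th triangle is a quartet. Its
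limit at $\varepsilon=0$, its energy per cell relative to $AF_1$, and its magnetization in units of
saturation are
\begin{equation}
\prod\Big[|\tfrac32,\tfrac32\rangle|\!\downarrow\rangle\,
\big(|\tfrac12,\tfrac12\rangle|\!\downarrow\rangle\big)^{\otimes(r-1)}\Big],\qquad
e_r=\frac{V(r)-\mu}r,\qquad M=-\frac12\frac{\partial e_r}{\partial h}=\frac1{2r},\label{st}
\end{equation}
where $V(r)=W(r)+W(r,r)+W(r,r,r)+\cdots$. Thus $F^{(1)}=F_1$, while $AF_1$ has $X=\emptyset$, zero
energy and $M=0$. We have to compare these states with all other sets $X$.

Exclude the values $d=d_r$ and $d=d_c$, and put
\begin{equation}
r_*=1\ \text{ for }d<0,\qquad r_*=r\ \text{ for }d_{r-1}<d<d_r,\qquad
r_*=\infty\ \text{ for }d_c<d<\tfrac12.\label{rstar}
\end{equation}
Equations (\ref{low1}), (\ref{dr}), (\ref{low2}), (\ref{unif}) and (\ref{circ}) have the following
consequences for all small $t>0$, with constants independent of $r$. First, $W(r)>0$ for $r<r_*$,
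and $W(r_*)<0$ if $r_*$ is finite. Second, for finite $r\le r_*$,
\begin{equation}
|W(r)|\ge(\gamma t^2)^r,\qquad|W(s)|\le Ct^2|W(r)|\ \ (s>r),\qquad
\delta^{2r}\le Ct^2|W(r)|.\label{f1}
\end{equation}
Third, for $r<r_*$,
\begin{equation}
W(r,r)\le-(\gamma t^2)^{2r},\qquad|W(s,s')|\le Ct^2|W(r,r)|,\qquad
\delta^{3r}\le Ct^2|W(r,r)|,\label{f2}
\end{equation}
where $s,s'\ge r$ and $s+s'>2r$. In each line the last inequality follows from the first.

For $r<r_*$ the energies $e_r$ and $e_{r+1}$ cross at
\begin{equation}
\mu_r=V(r)+r\Pi_r,\qquad\Pi_r=V(r)-V(r+1)=W(r)[1+O(t^2)],\label{mur}
\end{equation}
and their common value is $-\Pi_r$. We then call the spacings $r$ and $r+1$ good. For finite $r_*$
put $\Pi_{r_*}=0$ and $\mu_{r_*}=V(r_*)<0$, which is the crossing of $F^{(r_*)}$ with $AF_1$. In
that case only the spacing $r_*$ is good. All other spacings are bad. By (\ref{f1}) the $\mu_r$
decrease strictly.

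At $\mu=\mu_r$, Eq.~(\ref{gas}) can be rearranged as
\begin{align}
\mathcal E(X)+\Pi_rN={}&\sum_k\Gamma(r_k)
+\sum_{j<k}\big[W(r_j,\dots,r_k)-W(r_j,\dots,r_j)\big]\nonumber\\
&+\Pi_r\Big(N-\sum_kr_k\Big)+O(1),\label{re}
\end{align}
where $\Gamma(s)=V(s)-V(r)+(s-r)\Pi_r$ and both terms in the bracket have $k-j+1$ arguments. For
good spacings $\Gamma=0$. For a bad spacing $s$ put $\bar s=\min(s,r)$. Then
\[
\Gamma(s)\ge\tfrac12|W(\bar s)|.
\]
For $s<r$ this follows from $(r-s)\Pi_r\le2(r-s)(Ct^2)^{r-s}W(s)$. For $s>r$ it follows from
$\Gamma(s)\ge V(s)-V(r+1)+\Pi_r$ if $r<r_*$, and from $\Gamma(s)=V(s)-V(r_*)$ if $r=r_*$.

Assign each block $(r_j,\dots,r_k)$ that contains a bad spacing to one of its smallest bad
spacings. A spacing $s$ receives at most $p$ blocks of length $p\ge2$, each of size at most
$2\delta^{p\bar s}$. Their total is at most $C\delta^{2\bar s}\le Ct^2|W(\bar s)|$, which is small
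compared with $\Gamma(s)$.

Constant blocks contribute zero, so there remain the nonconstant blocks of good spacings. Assign
each of these to an adjacent unequal pair inside it. The blocks of length at least three give at
most $C\delta^{3r}$ per pair. By (\ref{f2}), a pair $(r,r+1)$ then contributes at least
$(1-Ct^2)|W(r,r)|$, and a pair $(r+1,r)$ at least $-Ct^2|W(r,r)|$. The two kinds alternate in a run
of good spacings. So each maximal run contributes at least $-Ct^2|W(r,r)|\ge-\delta^{2r}$. This is
absorbed by the bad spacing that ends the run, or by the $O(1)$ term. We conclude that for every $X$
\begin{equation}
\mathcal E(X)\ge-\Pi_rN+\tfrac14|W(r)|\,\#\{\text{bad spacings}\}
+\Pi_r\Big(N-\sum_kr_k\Big)-O(1)\qquad(\mu=\mu_r).\label{fin}
\end{equation}

Since $\mathcal E$ is linear in $\mu$, we can interpolate between the inequalities (\ref{fin}) at
$\mu_r$ and $\mu_{r-1}$. This gives $\mathcal E\ge Ne_r-O(1)$ between these points, and
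$F^{(r)}$ attains the bound. The only spacing that is good at both ends is $r$. Strictly inside the
interval, every other spacing and every cell outside the span of $X$ therefore costs a positive
energy. For $\mu>\mu_1$ each doublet costs an additional $\mu-\mu_1$, so the ground state is $F_1$.
For finite $r_*$ and $\mu<\mu_{r_*}$ each quartet costs an additional $\mu_{r_*}-\mu$, so it is
$AF_1$. If $r_*=\infty$, then $\mu_r$ and $\Pi_r$ decrease to zero, and (\ref{fin}) shows that the
minimal energy per cell vanishes for $\mu\le0$. Returning to the original units, we have proved the
following.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (\ref{cond}), let $d$ differ from $d_c$ and from the zeros
$d_r$ of (\ref{wr}), and define $r_*$ by (\ref{rstar}). Fix a closed interval of fields inside
$(0,2K)$ with $H_0$ in its interior. There is $\varepsilon_0>0$ such that, for every
$0<|\varepsilon|<\varepsilon_0$, the $T=0$ magnetization of the infinite chain (\ref{ham}) in this
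interval is}
\begin{equation}
M=\begin{cases}1/2,&H>H_1,\\ 1/(2r),&H_r<H<H_{r-1}\quad(2\le r\le r_*,\ r\text{ finite}),\\
0,&H<H_{r_*}.\end{cases}
\end{equation}
\emph{The critical fields are}
\begin{align}
H_\infty&=H_0-\frac{3Kd}{2(1-d)}\,\varepsilon^2+O(\varepsilon^4),\nonumber\\
H_r&=H_\infty+2K(r+1)\,w_r\Big(\frac{\lambda\varepsilon^2}{64}\Big)^r[1+O(\varepsilon^2)]
\qquad(r<r_*),\label{Hr}\\
H_{r_*}&=H_\infty+2Kw_{r_*}\Big(\frac{\varepsilon^2}4\Big)^{r_*}[1+O(\varepsilon^2)]
\qquad(r_*<\infty),\nonumber
\end{align}
\emph{with $\lambda=16+O(\varepsilon^2)$ and errors uniform in $r$. Inside the plateau $M=1/(2r)$,
in every ground state of the finite chain, successive quartets are $r$ cells apart, except for a
number of faults bounded independently of $N$.}
\medskip

We now apply this to the diagrams of Ref.~\cite{oha}. For $0<J\le K$ the condition $d<\frac12$
holds along the whole $AF_1$--$F_1$ boundary. In the case $J=K$ drawn there, this boundary is
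$H=K\Delta$ with $0<\Delta<2$, and $d=(1-\Delta)/2$. For $1<\Delta<2$ it remains a single
first-order line. For $\Delta<1$ a plateau at $M=1/4$ opens, of width
$Kw_1\varepsilon^2+O(\varepsilon^4)$ with $w_1$ given by (\ref{w1}). As $\Delta$ decreases further,
the plateaus $1/6,1/8,\dots$ enter one at a time, the plateau $1/(2r+2)$ below $\Delta=1-2d_r$. For
\begin{equation}
0<\Delta<\Delta_c=\frac{3\sqrt2-2}4\approx0.56
\end{equation}
all of them are present. By (\ref{Hr}) the magnetization then leaves zero continuously, as
$M\sim\ln(64/\lambda\varepsilon^2)\big/\big[2\ln(K/(H-H_\infty))\big]$.

For $J<0$, $K>0$ the boundary lies at $\Delta<0$. There $d<0$, and the direct transition from
$AF_1$ to $F_1$ persists. For $K<0$ the diagrams of Ref.~\cite{oha} have no such boundary.

The theorem does not cover the threshold values of $d$, the range $d\ge\frac12$ (which meets the
boundary only for $J>K$), or the other boundaries of Ref.~\cite{oha}. The bound $\varepsilon_0$
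depends on $d$, and the isotropic point $\varepsilon=\Delta=1$ considered in Ref.~\cite{hid} is
beyond the reach of this expansion.

\end{document}
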